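\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Integer}{\mathbb Z}
\newcommand{\Natural}{\mathbb N}

\begin{document}
\title{Free Vector Lattice Algebras are not Archimedean.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06F25, 46A40, 46B42, 08B20}

\begin{abstract}
We answer a question of de Jeu by showing that the free vector lattice algebra over a non-empty set is never Archimedean, whether or not it is required to be commutative or to have an identity element. The same is true of free lattice-ordered rings and of the free vector lattice algebra over any non-zero vector lattice. We give an explicit inequality which holds in every Archimedean lattice-ordered ring, and so in every Banach lattice algebra, but which fails in a commutative vector lattice algebra. In particular, free vector lattice algebras carry no lattice norm and do not embed in free Banach lattice algebras. We also prove that no finite, or even recursively enumerable, list of further laws that are valid for matrices will make the free objects Archimedean.
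\end{abstract}
\maketitle

\section{Introduction.}

Much of what can be done with a free ordered object depends on its being Archimedean, for otherwise it has neither a model by real functions nor a lattice norm. Where there is no multiplication the classical free objects behave well. Free abelian lattice-ordered groups \cite{We} and free vector lattices \cite{Ba}, \cite{Bl} are lattices of real-valued functions. More recently, Lucas and Mio \cite{LM} have shown that free modal Riesz spaces, which have a positive operator as part of their structure, are also Archimedean. We will see that a multiplication changes the picture.

De Jeu \cite{dJ} proved that free vector lattice algebras exist, with a view to constructing the free Banach lattice algebras asked for in Problem 13 of \cite{Wi}. There are three versions, according as we require no identity element, an identity element or a positive identity element. The proof comes from universal algebra and supplies no model, and in Questions 8.4 of \cite{dJ} he asked whether these algebras are Archimedean. The answer is negative in all three cases and for every non-empty set of generators. It stays negative if we insist on commutativity, or if we discard the real scalars and work with lattice-ordered rings.

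The closest earlier results that we know of concern $f$-rings. Birkhoff and Pierce \cite{BP} showed that $n|st-ts|\le s^2+t^2$ for all $n$ in any $f$-ring, so that commutators are infinitesimal there, whilst Henriksen and Isbell \cite{HI} showed that even commutative $f$-rings need not obey all the laws of the real field. Free Archimedean $f$-algebras, and the Banach $f$-algebras built from them, are described in \cite{MT}. These results do not decide the question. A free $f$-algebra is only a quotient of the free vector lattice algebra, and infinitesimals need not lift from a quotient, as every vector lattice is a quotient of an Archimedean one. The elements bounded by multiples of a positive identity element do form an $f$-ring, but that offers nothing when the identity element is missing, and commutators offer nothing in the commutative case.

It is easy to force an infinitesimal into existence by imposing relations. As a free algebra has none, we will allow each relation to fail and pay for the failure with an error term. An argument with infinitely many steps would normally run up error terms of ever higher degree, but by truncating the powers that occur we can make one fixed term pay for every step.

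After fixing notation in \S2, we use this device in \S3 to prove an inequality for Archimedean lattice-ordered rings. \S4 contains a commutative algebra in which that inequality fails. In \S5 we reduce the number of variables to one and draw the conclusions about free algebras. We show in \S6 that adding further laws is no remedy, and \S7 lists a few questions that remain.

\section{Notation.}

An \emph{$\ell$-ring} is an associative ring, not necessarily with an identity element, whose additive group is lattice-ordered in such a way that products of positive elements are positive. A \emph{vector lattice algebra} over an ordered field $K$ is an $\ell$-ring which is both an algebra and a vector lattice over $K$. If no field is mentioned then it is $\Real$. Homomorphisms preserve the lattice operations as well as the algebraic ones. We will use without comment the facts that multiplication by a positive element preserves inequalities and that
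\[
s\le t+(s-t)^+,\qquad s-s\wedge t=(s-t)^+,\qquad (ns)^+=ns^+\quad(n\in\Natural).
\]
An element $z$ is \emph{infinitesimal} if there is $w$ with $n|z|\le w$ for all $n\in\Natural$. An $\ell$-ring is \emph{Archimedean} if its only infinitesimal is $0$.

A \emph{term} is an expression built from variables and $0$ using $+$, $-$, multiplication, $\vee$ and $\wedge$. As neither scalars nor an identity element are involved, a term may be evaluated in any $\ell$-ring, and homomorphisms commute with evaluation. A \emph{law} is an equation between two terms, asserted for all values of the variables.

By a \emph{standard class} we mean one of the twelve classes obtained by making the following three choices.
\begin{enumerate}
\item The members are either $\ell$-rings or vector lattice algebras.
\item Commutativity is either required or not.
\item We require no identity element, an identity element or a positive identity element. In the last two cases homomorphisms must preserve it.
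\end{enumerate}
Each of these classes is equationally defined, so has a free object over every non-empty set $S$, see \cite{dJ}. All that we need to know about it is that any map of $S$ into a member of the class extends to a homomorphism on the free object.

\section{An Inequality for Archimedean $\ell$-Rings.}

We start with the truncation. The elements $u_i$ and $v_j$ below will stand in for $ua^i$ and $b^jv$. What matters is that neither the bounds on them nor the errors depend on $i$ and $j$.

\begin{lemma}\label{trunc}
Let $a,b,u,m,v,k$ be positive elements of an $\ell$-ring with $u\le m$ and $v\le k$. Put $e=(ma-m)^+$ and $f=(bk-k)^+$ and define
\[
u_0=u,\quad u_{i+1}=(u_ia)\wedge m,\qquad v_0=v,\quad v_{j+1}=(bv_j)\wedge k.
\]
For all $i,j\ge0$ we have $0\le u_i\le m$, $0\le v_j\le k$ and
\[
u_{i+1}\le u_ia\le u_{i+1}+e,\qquad v_{j+1}\le bv_j\le v_{j+1}+f.
\]
\end{lemma}
\begin{proof}
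It is clear that $0\le u_i\le m$. Hence $u_ia-u_{i+1}=(u_ia-m)^+$ lies between $0$ and $(ma-m)^+$. The argument for the $v_j$ is symmetric.
\end{proof}

In the next proof it may help to think of $i$ and $j$ as two piles of counters. The element $x$ carries counters from the right to the left and $y$ carries them back. Each round trip creates one more counter and gains a factor of two.

\begin{theorem}\label{ineq}
Let $a,u,m,v,k,x,y$ be positive elements of an $\ell$-ring with $u\le m$ and $v\le k$, and let
\begin{equation}\label{defR}
\begin{split}
R={}&(ma-m)^+xk+m(x+y)(ak-k)^+\\
&+m(xa-ax)^+k+m(ay-ya)^+k\\
&+m(xv-yv)^++(2uy-uxa)^+k.
\end{split}
\end{equation}
Then $2^n(uxv-7R)^+\le mxk$ for every $n\in\Natural$.
\end{theorem}
\begin{proof}
Use the notation of Lemma \ref{trunc} with $b=a$, and write
\[
r_1=(xa-ax)^+,\quad r_2=(ay-ya)^+,\quad r_3=(xv-yv)^+,\quad r_4=(2uy-uxa)^+.
\]
Let $X(i,j)=u_ixv_j$ and $Y(i,j)=u_iyv_j$. For all $i,j\ge 0$ that lemma gives us
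\begin{align*}
X(i,j+1)&\le u_ixav_j\le u_iaxv_j+mr_1k\le X(i+1,j)+exk+mr_1k,\\
X(i,0)&=u_ixv\le Y(i,0)+mr_3,\\
Y(i+1,j)&\le u_iayv_j\le u_iyav_j+mr_2k\le Y(i,j+1)+myf+mr_2k,\\
2Y(0,j)&=2uyv_j\le uxav_j+r_4k\le X(0,j+1)+mxf+r_4k.
\end{align*}
In each of the four lines the final error is at most $R$. Using the first line $n$ times, the second once and the third $n$ times we find that
\[
X(0,n)\le X(n,0)+nR\le Y(n,0)+(n+1)R\le Y(0,n)+(2n+1)R.
\]
The fourth line now shows that $2X(0,n)\le X(0,n+1)+(4n+3)R$. It follows by induction that
\[
2^nX(0,0)\le X(0,n)+(7\cdot2^n-4n-7)R\qquad(n\ge0).
\]
As $X(0,0)=uxv$, $X(0,n)\le mxk$ and $R\ge0$ we have $2^n(uxv-7R)\le mxk$, and it remains only to take positive parts.
\end{proof}

\begin{corollary}\label{archineq}
If the $\ell$-ring in Theorem \ref{ineq} is Archimedean then $uxv\le 7R$.
\end{corollary}

The restrictions on the seven elements are easily removed. If we replace $a,u,v,x,y$ by their moduli, $m$ by $|u|\vee|m|$ and $k$ by $|v|\vee|k|$ then $(uxv-7R)^+=0$ becomes a law, obeyed by all Archimedean $\ell$-rings.

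\section{A Commutative Algebra in which the Inequality Fails.}

Fix an ordered field $K$. We will construct a commutative vector lattice algebra over $K$ in which every summand of $R$ vanishes although $uxv>0$.

We give the polynomial ring $K[a,u,m,x,y,v,k]$ two gradings. The \emph{degree} takes values in $\Integer^3$ and is determined by
\[
\deg u=\deg m=(1,0,0),\quad \deg x=\deg y=(0,1,0),\quad \deg v=\deg k=(0,0,1)
\]
and $\deg a=(0,0,0)$. The \emph{rank} is an integer, $m$ having rank $2$, $k$ rank $1$ and the other variables rank $0$. Let $A$ be the quotient of this ring by the ideal generated by all the monomials whose degree does not lie in $\{0,1\}^3$ together with
\begin{equation}\label{rels}
ma-m,\qquad ka-k,\qquad xv-yv,\qquad 2uy-uxa,\qquad mx-my.
\end{equation}
These are homogeneous for both gradings, so $A$ inherits both. We keep the same names for the images of the variables, write $A_d$ for the part of $A$ of degree $d$ and put $h=2yk-xk$.

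\begin{lemma}\label{basis}
The elements in the following table, where $n$ runs over the non-negative integers, form a basis of $A$.
\[
\begin{array}{c|cccc}
\text{degree}&\text{rank }0&\text{rank }1&\text{rank }2&\text{rank }3\\ \hline
(0,0,0)&a^n&&&\\
(0,1,0)&a^nx,\ a^ny&&&\\
(1,0,0)&a^nu&&m&\\
(0,0,1)&a^nv&k&&\\
(1,1,0)&a^nux&&mx&\\
(0,1,1)&a^nxv&xk,\ h&&\\
(1,0,1)&a^nuv&uk&mv&mk\\
(1,1,1)&uxv&uxk&mxv&mxk
\end{array}
\]
Every monomial with degree in $\{0,1\}^3$ is a strictly positive multiple of a monomial in the table, except that $a^nyk=\frac12(xk+h)$. Furthermore $ah=h$, $uh=0$ and $mh=mxk$.
\end{lemma}
\begin{proof}
Fixing a degree in $\{0,1\}^3$ and a rank that occurs in that degree amounts to fixing a monomial $\mu\in\{1,u,m\}\cdot\{1,v,k\}$ and saying whether or not one of $x$ and $y$ is present. The corresponding part of $A$ is a $K[a]$-module, generated either by $\mu$ or by $\mu x$ and $\mu y$. Its relations are the multiples of \eqref{rels} of that degree and rank, and these say precisely that
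\begin{itemize}
\item $a$ acts as the identity if $\mu$ contains $m$ or $k$,
\item $\mu y=\mu x$ if $\mu$ contains $m$ or $v$,
\item $2\mu y=a\mu x$ if $\mu$ contains $u$,
\end{itemize}
the last two applying only when there are two generators.

A module with the single generator $\mu$ is therefore free if the rank is zero and one-dimensional otherwise. Now suppose that there are two generators. For $\mu=1$ the module is free on $x$ and $y$. For $\mu=u$ it is free on $ux$, with $uy=\frac12aux$, and for $\mu=v$ it is free on $xv=yv$. For $\mu=k$ it has the basis $xk,yk$ over $K$, and so also the basis $xk,h$. For $\mu=uv$ we have $uyv=uxv$ and the one remaining relation is $auxv=2uxv$, so the module is one-dimensional. For $\mu=uk$ it is one-dimensional with $uyk=\frac12uxk$. Finally, if $\mu$ is $m$, $mv$ or $mk$ then it is one-dimensional with $\mu y=\mu x$. All the assertions may be read off from this list.
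\end{proof}

Recall that if $L$ is a vector lattice over $K$ then so is its \emph{lexicographic extension} $K\beta\oplus L$ by a new vector $\beta$, in which $\lambda\beta+\xi\ge0$ when either $\lambda>0$, or else $\lambda=0$ and $\xi\ge0$. To order $A_d$ we first give the span of its basis elements of rank zero the coefficientwise order. We then adjoin its basis monomials of positive rank, one at a time in order of increasing rank, each by a lexicographic extension. In degree $(0,1,1)$ this leaves out $h$, and there we finish by taking the order direct sum with $Kh$. The order direct sum of the $A_d$ makes $A$ into a vector lattice over $K$.

\begin{proposition}\label{model}
With this order, $A$ is a commutative vector lattice algebra over $K$ with a positive identity element. The elements $a,u,m,v,k,x,y$ satisfy the hypotheses of Theorem \ref{ineq}, with $R=0$ and $uxv>0$.
\end{proposition}
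\begin{proof}
The positive cone of $A$ consists of the linear combinations, with non-negative coefficients, of elements of three kinds:
\begin{enumerate}
\item[(i)] basis monomials of rank zero,
\item[(ii)] elements $\beta+\xi$, where $\beta$ is a basis monomial of positive rank and $\xi$ is a linear combination of basis monomials of the same degree as $\beta$ and of smaller rank,
\item[(iii)] the element $h$.
\end{enumerate}
It suffices to show that the product of two such elements $p$ and $q$ is positive. We may assume that $\deg p+\deg q\in\{0,1\}^3$, as otherwise $pq=0$.

If both are of the first kind then $pq$ is a positive multiple of a basis monomial, by Lemma \ref{basis}.

Suppose next that neither is $h$ and that at least one is of the second kind. Let $\beta$ and $\gamma$ be the monomials of highest rank in $p$ and $q$. As rank is a grading, $pq$ is the sum of $\beta\gamma$, which has positive rank, and terms of smaller rank. Those terms cannot involve $h$, since nothing of degree $(0,1,1)$ has a greater rank than $h$. By Lemma \ref{basis}, $\beta\gamma$ is either a strictly positive multiple of a basis monomial or else is $\frac12(xk+h)$. Thus $pq$ is a positive multiple of an element of the second kind, possibly with $\frac12h$ added.

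Finally, if $p=h$ then $q$ has degree $(0,0,0)$ or $(1,0,0)$. It is therefore $a^n$, $a^nu$ or $m+\xi$ with $\xi\in K[a]u$, and $pq$ is respectively $h$, $0$ or $mxk$. Hence $A$ is a vector lattice algebra.

The identity element, the seven variables and $uxv$ are basis monomials, so are strictly positive, whilst $m-u$ and $k-v$ are of the second kind. Commutativity and the first four of the relations \eqref{rels} make every summand in \eqref{defR} vanish.
\end{proof}

Laws pass to homomorphic images, so comparing this with Corollary \ref{archineq} we have:

\begin{corollary}
There is a commutative vector lattice algebra with a positive identity element which is not a homomorphic image of any Archimedean $\ell$-ring.
\end{corollary}

\section{Free Algebras.}

What we have proved already deals with free algebras on seven or more generators. In order to reach a single generator we pack several elements into one. If $B$ is an $\ell$-ring with a positive identity element, let $B[C_N]$ be the group ring over $B$ of a cyclic group of order $N$ with generator $t$, ordered coefficientwise. This is again an $\ell$-ring with a positive identity element, it contains $B$ as the set of constants, and it is commutative, or a vector lattice algebra, whenever $B$ is.

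\begin{lemma}\label{pack}
Given $r\in\Natural$, let $N=10^{2r+1}+1$. There are terms $\tau_1,\dots,\tau_r$ in one variable, which can be computed from $r$, with the following property. Whenever $c_1,\dots,c_r$ are positive elements of an $\ell$-ring $B$ with a positive identity element, there is a positive $g\in B[C_N]$ with $\tau_i(g)=c_i$ for $1\le i\le r$.
\end{lemma}
\begin{proof}
Write $p_i=10^{2i-1}$ and $q_i=10^{2i}$ and put
\[
c=\sum_{i=1}^rc_i(t^{p_i}+t^{q_i}),\qquad s=t+t^2+c,\qquad g=1+s.
\]
The exponents that occur in $s$ lie in $D=\{1,2,10,10^2,\dots,10^{2r}\}$. A sum of two members of $D$ lies strictly between $0$ and $N$, and belongs to $D$ only in the case $1+1=2$. As $2g-g^2=1-s^2$ and $s^2\ge 0$, it follows that
\[
(2g-g^2)^+=1\qquad\text{and}\qquad s\wedge s^2=t^2.
\]
Thus $1$, $s$ and $t^2$ are the values at $g$ of fixed terms. So also are $t=(t^2)^{(N+1)/2}$ and $c=s-t-t^2$.

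If $1\le j,l\le 2r$ and $10^j-10^l\equiv q_i-p_i$ modulo $N$ then the two sides are equal, as each is less than $N/2$ in modulus, and this forces $j=2i$ and $l=2i-1$. Hence $c\wedge(t^{q_i-p_i}c)=c_it^{q_i}$, and multiplying by $t^{N-q_i}$ we recover $c_i$. The recipe depends on nothing but $r$ and $i$.
\end{proof}

\begin{theorem}\label{terms}
There are terms $z$ and $w$ in one variable such that
\begin{enumerate}
\item $0\le 2^nz(s)\le w(s)$ for every element $s$ of every $\ell$-ring and all $n\in\Natural$,
\item for every ordered field $K$ there is a commutative vector lattice algebra over $K$, with a positive identity element, that contains a positive element $g$ with $z(g)\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $r=7$ in Lemma \ref{pack}. Obtain $z$ and $w$ from $(uxv-7R)^+$ and $mxk$ by substituting
\[
|\tau_1|,\quad |\tau_2|,\quad |\tau_2|\vee|\tau_3|,\quad |\tau_4|,\quad |\tau_4|\vee|\tau_5|,\quad |\tau_6|,\quad |\tau_7|
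\]
for $a,u,m,v,k,x,y$ respectively. Then (1) is Theorem \ref{ineq}. For (2), apply Lemma \ref{pack} to the seven elements of $A$ with those names. This gives a positive $g\in A[C_N]$ at which the substituted terms take exactly those values, so that $z(g)=uxv\ne0$ by Proposition \ref{model}.
\end{proof}

We can now answer de Jeu's question.

\begin{theorem}\label{main}
In each of the standard classes, the free object over a non-empty set $S$ is not Archimedean. In fact $z(s)$ is a non-zero infinitesimal for every $s\in S$.
\end{theorem}
\begin{proof}
By Theorem \ref{terms}(1), $z(s)$ is infinitesimal. The algebra in Theorem \ref{terms}(2), with $K=\Real$, belongs to every standard class. There is therefore a homomorphism from the free object into it which takes $s$ to $g$, and hence takes $z(s)$ to $z(g)\ne0$.
\end{proof}

A free Banach lattice algebra is constructed by putting a suitable lattice seminorm on a free vector lattice algebra, factoring out its kernel and completing, see \cite[\S1]{dJ}. Whichever bounds are imposed on the generators, the middle step cannot be omitted.

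\begin{corollary}
The free vector lattice algebra over a non-empty set admits no lattice norm. It has no injective homomorphism into a Banach lattice algebra, and in particular does not embed in a free one.
\end{corollary}
\begin{proof}
If $\rho$ is any lattice seminorm then $2^n\rho(z(s))\le\rho(w(s))$ for all $n$, so $\rho(z(s))=0$.
\end{proof}

De Jeu also constructs the free algebra over a vector lattice $E$. This comes with a lattice homomorphism from $E$ through which every lattice homomorphism of $E$ into a member of the class factors. It is for the sake of these algebras that we allowed a general field and made $g$ positive.

\begin{corollary}
In each standard class of vector lattice algebras, the free object over a non-zero vector lattice $E$ is not Archimedean.
\end{corollary}
\begin{proof}
Choose $s>0$ in $E$. There is a prime ideal in $E$ which omits $s$, and the quotient $L$ by it is totally ordered, \cite[\S33]{LZ}. If $G$ is a finite set of strictly positive elements of $L$ then its convex hull omits $0$, so some linear functional $\phi_G$ on $L$ is strictly positive on $G$. Take an ultrafilter on the family of all such $G$ which contains, for each $G$, the collection of its supersets, and let $K$ be the corresponding ultrapower of $\Real$. The $\phi_G$ combine to give a linear order embedding of $L$ into $K$. After rescaling we have a lattice homomorphism $\phi:E\to K$ with $\phi(s)=1$.

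Let $g$ be as in Theorem \ref{terms}(2) for this field. As $g\ge0$, the map $s'\mapsto\phi(s')g$ is a lattice homomorphism of $E$ into a member of the class. Its extension to the free object takes the infinitesimal $z(s)$ to $z(g)\ne0$.
\end{proof}

\begin{remark}
It is also asked in \cite[Questions 8.4]{dJ} whether the free algebras over a set are $f$-algebras. That is much easier to rule out. The $f$-algebra property passes to homomorphic images, whilst by the proof of Lemma \ref{pack} the algebra generated by $g$ contains $1$ and $t$, for which $1\wedge t=0$ but $(t\cdot1)\wedge t\ne0$.
\end{remark}

\section{Adding Further Laws.}

It is natural to hope that the axioms have merely left something out, and that adding Corollary \ref{archineq} and perhaps a few similar laws would put matters right. We will show that this cannot be done without excluding the algebras $M_n(\Real)$ of matrices with the entrywise order, which are Banach lattice algebras in a suitable norm. Simulating a computation within a single law is a familiar technique in the study of Boolean and residuated algebras with an associative product, see for example \cite{KNSS} and \cite{GJKR}. Here it is Lemma \ref{trunc} that makes it possible.

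A \emph{two-counter machine} has a finite set $Q$ of states, including an initial state $q_0$ and a halting state. Each state $q$ other than the halting one carries a single instruction, which refers to one of the two counters. It is either ``add one and go to $q'$'', or else ``if the counter is zero go to $q'$, otherwise subtract one and go to $q''$''. A \emph{configuration} is a triple $(q,i,j)$ consisting of a state and the values of the counters, and the machine starts at $(q_0,0,0)$. By Minsky's theorem \cite[Chapter 14]{Mi}, it is undecidable whether a given machine halts, so the set of machines that do not halt is not recursively enumerable.

\begin{proposition}\label{machine}
There is an algorithm which associates with each two-counter machine $M$ terms $z_M$ and $w_M$ in one variable such that
\begin{enumerate}
\item if $M$ does not halt then $0\le2^nz_M(s)\le w_M(s)$ for every element $s$ of every $\ell$-ring and all $n\in\Natural$,
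\item if $M$ halts then $z_M(g)\ne0$ for some square matrix $g$ with integer entries.
\end{enumerate}
\end{proposition}
\begin{proof}
We first work with the elements in Lemma \ref{trunc} and with further positive elements $x_q$, for $q\in Q$, whose sum we denote by $x$. For each state $q$ other than the halting one define $d_q$, according to its instruction, by
\[
\begin{array}{ll}
m(2x_q-ax_{q'})^+k&\text{(add to the first counter),}\\
m(2x_q-x_{q'}b)^+k&\text{(add to the second counter),}\\
(2ux_q-ux_{q'})^+k+m(2ax_q-x_{q''})^+k&\text{(test the first counter),}\\
m(2x_qv-x_{q'}v)^++m(2x_qb-x_{q''})^+k&\text{(test the second counter).}
\end{array}
\]
Let $R_M=exk+mxf+\sum_qd_q$ and give the configuration $(q,i,j)$ the value $u_ix_qv_j$. For the three kinds of step that involve the first counter we have
\begin{align*}
2u_ix_qv_j&\le u_iax_{q'}v_j+d_q\le u_{i+1}x_{q'}v_j+exk+d_q&&\text{(adding one),}\\
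2u_0x_qv_j&\le u_0x_{q'}v_j+d_q&&\text{(finding zero),}\\
2u_{i+1}x_qv_j&\le 2u_iax_qv_j\le u_ix_{q''}v_j+d_q&&\text{(subtracting one),}
\end{align*}
and the second counter is symmetric. So if $c_n$ is the value of the configuration reached after $n$ steps then $2c_n\le c_{n+1}+R_M$. If $M$ does not halt, it follows that $2^nc_0\le c_n+(2^n-1)R_M$ for all $n$. Since $c_n\le mxk$ we obtain
\begin{equation}\label{nohalt}
2^n(ux_{q_0}v-R_M)^+\le mxk\qquad(n\in\Natural).
\end{equation}

Now suppose that $M$ halts, after passing through the configurations $(q_n,i_n,j_n)$ for $0\le n\le T$. These are distinct, as otherwise $M$ would cycle. Let $L$ be an upper bound for all the $i_n$ and $j_n$. We use matrices indexed by $\{\alpha,0,\dots,L,\bar0,\dots,\bar L,\omega\}$, with matrix units $E(\cdot,\cdot)$. Put
\begin{align*}
u&=E(\alpha,0),& m&=\sum_{i=0}^LE(\alpha,i),& a&=\sum_{i=0}^{L-1}E(i,i+1),\\
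v&=E(\bar0,\omega),& k&=\sum_{j=0}^LE(\bar j,\omega),& b&=\sum_{j=0}^{L-1}E(\overline{j+1},\bar j),
\end{align*}
and let $x_q$ be the sum of $2^nE(i_n,\overline{j_n})$ over those $n$ with $q_n=q$. Clearly $u\le m$, $ma\le m$, $v\le k$ and $bk\le k$, so $e=f=0$.

Write $x_q(i,j)$ for the entry of $x_q$ at $(i,\bar j)$, interpreted as zero if $i$ or $j$ exceeds $L$. The entries of $ax_q$ and $x_qb$ at $(i,\bar j)$ are $x_q(i+1,j)$ and $x_q(i,j+1)$, whilst $ux_q$ and $x_qv$ pick out the entries $x_q(0,j)$ and $x_q(i,0)$. If $q$ is not the halting state and $x_q(i,j)=2^n$ then the entry belonging to the next configuration is $2^{n+1}$. This shows, according to the instruction at $q$, that
\begin{gather*}
2x_q\le ax_{q'},\qquad\text{or}\qquad 2x_q\le x_{q'}b,\\
\text{or}\quad 2ux_q\le ux_{q'}\text{ and }2ax_q\le x_{q''},\qquad\text{or}\quad 2x_qv\le x_{q'}v\text{ and }2x_qb\le x_{q''}.
\end{gather*}
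Thus every $d_q$ vanishes and $R_M=0$, although $ux_{q_0}v=E(\alpha,\omega)\ne0$.

Finally, obtain $z_M$ and $w_M$ from $(ux_{q_0}v-R_M)^+$ and $mxk$ by substituting terms from Lemma \ref{pack}, with $r=|Q|+6$, just as in Theorem \ref{terms}. Then (1) follows from \eqref{nohalt}. If $M$ halts, that lemma provides $g\in M_p(\Integer)[C_N]$ with $z_M(g)\ne0$, where $p=2L+4$. Replacing $t$ by a cyclic permutation matrix, whose $N$ powers have disjoint supports, embeds this $\ell$-ring in $M_{pN}(\Integer)$, which proves (2).
\end{proof}

\begin{corollary}
The set of laws obeyed by all Archimedean $\ell$-rings is not recursively enumerable. The same is true for Archimedean vector lattice algebras and for Banach lattice algebras.
\end{corollary}
\begin{proof}
In each case $z_M=0$ is such a law precisely when $M$ does not halt.
\end{proof}

\begin{theorem}\label{norepair}
Let $\Sigma$ be a recursively enumerable set of laws, each of which holds in $M_n(\Real)$ for all $n$. In the class of $\ell$-rings that obey $\Sigma$, and also in the class of vector lattice algebras that obey $\Sigma$, no free object over a non-empty set is Archimedean.
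\end{theorem}
\begin{proof}
We first check that the laws of either class are recursively enumerable. By the completeness theorem of equational logic, \cite[\S II.14]{BS}, they are the laws that have a finite derivation from the axioms and $\Sigma$. For $\ell$-rings there is no more to say. For vector lattice algebras a derivation also involves finitely many real scalars, which we replace by unknowns. The axioms for scalar multiplication have side conditions only of the forms $\lambda=\mu+\nu$, $\lambda=\mu\nu$, $\lambda=1$ and $\lambda\ge0$. The resulting scheme therefore comes from a genuine derivation exactly when a certain finite system of such conditions has a real solution, and that is decidable by Tarski's theorem \cite{Ta}. Hence we can list the schemes that come from derivations, and with them the laws.

The set of machines $M$ for which $z_M=0$ is a law of the class is thus recursively enumerable. As the class contains every $M_n(\Real)$, none of these machines halts, by Proposition \ref{machine}(2). By Minsky's theorem there must be a machine $M$ which does not halt and for which $z_M=0$ is not a law of the class. If $s$ is a free generator then $z_M(s)\ne0$, and $z_M(s)$ is infinitesimal by Proposition \ref{machine}(1).
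\end{proof}

Taking $\Sigma$ to be empty gives a second proof that free $\ell$-rings and free vector lattice algebras are not Archimedean. It does not use \S4, but it neither identifies an infinitesimal nor covers the commutative case.

\section{Some Open Problems.}

Every law that we have found for Banach lattice algebras was proved using only the Archimedean property, and we do not know whether the norm ever has more to contribute.

\begin{question}
Is there a law of all Banach lattice algebras which fails in some Archimedean vector lattice algebra?
\end{question}

The infinitesimals in an $\ell$-ring form both an order ideal and a ring ideal, but factoring them out may create new ones.

\begin{question}
Is the quotient of a free vector lattice algebra by its infinitesimals Archimedean?
\end{question}

The matrices in \S6 do not commute, so Theorem \ref{norepair} leaves the following open.

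\begin{question}
Do the laws of the commutative Archimedean $\ell$-rings all follow from finitely many of them?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ba} K. A. Baker, \emph{Free vector lattices}, Canad. J. Math. \textbf{20} (1968), 58--66.

\bibitem{BP} G. Birkhoff and R. S. Pierce, \emph{Lattice-ordered rings}, An. Acad. Brasil. Ci. \textbf{28} (1956), 41--69.

\bibitem{Bl} R. D. Bleier, \emph{Free vector lattices}, Trans. Amer. Math. Soc. \textbf{176} (1973), 73--87.

\bibitem{BS} S. Burris and H. P. Sankappanavar, \emph{A course in universal algebra}, Graduate Texts in Mathematics 78, Springer-Verlag, New York, 1981.

\bibitem{GJKR} N. Galatos, P. Jipsen, S. B. Knudstorp and R. Ramanayake, \emph{The logic of bunched implications is undecidable}, arXiv:2603.01595.

\bibitem{HI} M. Henriksen and J. R. Isbell, \emph{Lattice-ordered rings and function rings}, Pacific J. Math. \textbf{12} (1962), 533--565.

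\bibitem{dJ} M. de Jeu, \emph{Free vector lattices and free vector lattice algebras}, Positivity and its applications, Trends in Mathematics, Birkh\"auser, Cham, 2021, 103--139; arXiv:2005.00902.

\bibitem{KNSS} \'A. Kurucz, I. N\'emeti, I. Sain and A. Simon, \emph{Decidable and undecidable logics with a binary modality}, J. Logic Lang. Inform. \textbf{4} (1995), 191--206.

\bibitem{LM} C. Lucas and M. Mio, \emph{Free modal Riesz spaces are Archimedean: a syntactic proof}, Relational and algebraic methods in computer science (RAMiCS 2021), Springer, Cham, 2021.

\bibitem{LZ} W. A. J. Luxemburg and A. C. Zaanen, \emph{Riesz spaces. Vol. I}, North-Holland, Amsterdam, 1971.

\bibitem{Mi} M. L. Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, Englewood Cliffs, N.J., 1967.

\bibitem{MT} D. Mu\~noz-Lahoz and P. Tradacete, \emph{Free Banach $f$-algebras}, arXiv:2511.13299.

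\bibitem{Ta} A. Tarski, \emph{A decision method for elementary algebra and geometry}, 2nd ed., University of California Press, Berkeley, 1951.

\bibitem{We} E. C. Weinberg, \emph{Free lattice-ordered abelian groups}, Math. Ann. \textbf{151} (1963), 187--199.

\bibitem{Wi} A. W. Wickstead, \emph{Ordered Banach algebras and multi-norms: some open problems}, Positivity \textbf{21} (2017), 817--823.

\end{thebibliography}
\end{document}
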